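\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\Adv}{\mathrm{Adv}^{+}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zbits}{\{0,1\}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\title{VC dimension bounds quantum speedups\\ for oracle identification problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\C\subseteq\zbits^N$ be a set of possible oracles, and let $v$ be its VC dimension. We prove that every $T$-query quantum algorithm can be simulated on $\C$ with $O(vT^2)$ classical queries, and that identifying a member of $\C$ requires $\Omega(\log|\C|/v)$ quantum queries. Neither bound depends on $N$. The first is optimal up to a logarithmic factor and the second up to a constant. They imply a dichotomy for families of identification problems closed under strengthening the promise: the quantum speedup is at most quadratic if the VC dimension is bounded, and is arbitrarily large otherwise.

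Both bounds have counterparts for approximate degree. Every partial function on $\C$ of approximate degree $d$ has randomized query complexity $O(vd^2\log^3 d)$. Moreover, the $\Omega(n/\log^2 n)$ approximate degree lower bound of Bun and Voronova for ordered search extends to a decision version of every identification problem with $2^n$ possible oracles and bounded VC dimension.
\end{abstract}

\section{Introduction}

An \emph{oracle identification} problem asks for the identity of a hidden object, given access to a fixed list of $N$ yes/no questions about it. The problem is described by the set $\C\subseteq\zbits^N$ of answer strings that can occur. In learning theory, $\C$ is a concept class and the task is exact learning from membership queries. We write $Q(\C)$ and $R(\C)$ for its bounded-error quantum and randomized query complexities. Three examples behave very differently.

\paragraph{Unstructured search.} If $\C$ consists of the unit vectors, then $R(\C)=\Theta(N)$ and $Q(\C)=\Theta(\sqrt N)$~\cite{Gro96,BBBV97}.

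\paragraph{Hidden parity.} If $\C$ is the Hadamard code, then $R(\C)=\Theta(\log N)$ and $Q(\C)=1$~\cite{BV97}.

\paragraph{Ordered search.} If $\C$ consists of the sorted strings, then both complexities are $\Theta(n)$, where $n=\log N$~\cite{Amb99,HNS02}. Bun and Voronova~\cite{BV23} proved that a decision version has approximate degree $\Omega(n/\log^2 n)$. They derived this from a communication protocol for greater-than, and proposed extending their approach to other identification problems.

\medskip

The known general bounds do not explain the difference between the last two examples. Servedio and Gortler~\cite{SG04} proved $Q(\C)=\Omega(\log|\C|/\log N)$, which is trivial for ordered search, and $R(\C)=O(Q(\C)^3\log N)$. At\i c\i\ and Servedio~\cite{AS05} asked whether $R(\C)=O(Q(\C)^2+Q(\C)\log N)$. Arunachalam, Gilani and Mande~\cite{AGM26} recently refuted this, showing that the bound $O(Q(\C)^3\log N/\log Q(\C))$ of~\cite{ACLPW21} is optimal in terms of $Q(\C)$ and $N$. For an arbitrary function $f$ with domain $\C$, Aaronson and Ben-David~\cite{AB16} proved $R(f)=O(Q(f)^2\log|\C|)$. All of these bounds deteriorate as the oracle gets longer or the class gets larger.

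We show that the dependence on $N$ and $|\C|$ can be replaced by a dependence on the \emph{VC dimension} of $\C$. This is the largest size of a set of coordinates on which the members of $\C$ take all possible patterns. It is $1$ for unstructured and ordered search, and $\log N$ for hidden parity. It never exceeds $\log|\C|$, and it is constant for many classes of unbounded size, such as those defined by polynomial inequalities of fixed degree in fixed dimension.

\subsection{Techniques}

Fix a prior on $\C$, and let $v$ be the VC dimension. By classical learning theory and the minimax theorem, there is a random set of $O(v/\eps)$ queries after which \emph{each} coordinate can be predicted with error $\eps$ on average. Some coordinates remain uncertain for each particular outcome, and an adaptive algorithm will query those next. We therefore repeat this step, with accuracies that follow the marks on a ruler: a cheap step in every round, a more accurate one in every second round, a still more accurate one in every fourth round, and so on.

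The resulting transcripts form a filtration. We show that a quantum query advances through this filtration by only a constant number of rounds on average. Hence $O(T)$ rounds reveal nearly everything that any $T$-query quantum algorithm can learn. Counting the queries in these rounds gives a simulation, and counting the possible transcripts gives a lower bound. Other choices of accuracies give the results for polynomials. Section~\ref{sec:ideas} has a longer overview, and the proofs are in Sections~\ref{sec:quantum} and~\ref{sec:poly}.

\subsection{Our results in detail}

Throughout, $\C\subseteq\zbits^N$ has at least two members and VC dimension $v$, logarithms are base two, and implied constants are absolute unless stated otherwise. Approximating polynomials must be bounded on the whole cube. We write $\adeg(\C)$ for the largest approximate degree of a Boolean function with domain $\C$, so that $\adeg(\C)\le 2Q(\C)$~\cite{BBCMW01}. Table~\ref{tbl} summarizes the main results.

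\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}
\hline
Quantity & Previous work & This work\\ \hline
$R(f)$ & $O(Q(f)^2\log|\C|)$ \cite{AB16} & $O(v\,Q(f)^2)$ and $\widetilde O(v\,\adeg(f)^2)$\\ \hline
$Q(\C)$ & $\Omega(\log|\C|/\log N)$ \cite{SG04} & $\Omega(\log|\C|/v)$\\ \hline
$\adeg(\C)$, $|\C|=2^n$ & $\Omega(n/\log^2 n)$ for ordered search & $\Omega(n/\log^2 n)$ whenever $v=O(1)$\\
 & and hidden string \cite{BV23} & \\ \hline
\end{tabular}
\caption{Our bounds and the closest earlier ones. Here $f$ has domain $\C$.}
\label{tbl}
\end{table}

\paragraph{Classical simulation.} Our main theorem applies to functions, search problems and sampling problems alike.

\begin{theorem}\label{thm:sim}
For every $T$-query quantum algorithm and $0<\delta<1$, there is a randomized algorithm making $O(vT^2/\delta^4)$ queries whose output distribution on each $x\in\C$ is within total variation distance $\delta$ of the quantum algorithm's. In particular, every function $f$ with domain $\C$ satisfies
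\[
R(f)=O\big(v\cdot Q(f)^2\big).
\]
\end{theorem}

Hidden parity shows that the factor $v$ is needed, and unstructured search that the square is needed. The two are also needed together. The classes $\C_t$ of~\cite{AGM26} have $Q(\C_t)=\Theta(t)$, $R(\C_t)=\Omega(t^3)$ and $v\le\log|\C_t|=O(t\log t)$, so they match the theorem up to a factor $O(\log t)$.

Up to logarithmic factors, a low-degree polynomial suffices in place of an algorithm.

\begin{theorem}\label{thm:polysim}
Every $f:\C\to\zbits$ with $\adeg(f)=d\ge1$ satisfies $R(f)=O(vd^2\log^3(2d))$. The same bound holds for $R(\C)$ with $d=\adeg(\C)$.
\end{theorem}

\paragraph{Lower bounds for identification.} The next theorem extends the quantum lower bound for ordered search to all classes. It is tight for every value of $v$ and of $Q(\C)$ (Appendix~\ref{app}).

\begin{theorem}\label{thm:qlb}
$Q(\C)=\Omega(\log|\C|/v)$.
\end{theorem}

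The version for polynomials, like the bounds of~\cite{BV23}, concerns a decision problem and tolerates error very close to $1/2$.

\begin{theorem}\label{thm:plb}
Let $n=\log|\C|$. There is a function $f:\C\to\zbits$ such that for all $0<\gamma<1/2$,
\[
\adeg_{1/2-\gamma}(f)=\Omega\left(\frac{1}{v+\log (2n)}\left(\frac{n}{60\,v\log(2n)}-\log\frac1\gamma\right)\right).
\]
In particular, $\adeg(\C)=\Omega(n/\log^2 (2n))$ for classes of bounded VC dimension.
\end{theorem}

\paragraph{Optimal quantum algorithms.} For bounded $v$, we also determine the quantum query complexity of every function up to polylogarithmic factors. Let $\Adv$ denote the adversary bound with nonnegative weights, which satisfies $\Adv(f)=O(Q(f))$~\cite{Amb02,SS06}.

\begin{theorem}\label{thm:adv}
Every function $f$ with domain $\C$ and $\Adv(f)=W\ge1$ satisfies $Q(f)=O(vW\log^{7/2}(2W))$.
\end{theorem}

\paragraph{Consequences.} The following corollaries are derived in Appendix~\ref{app}.

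\begin{corollary}\label{cor:dich}
Let $\mathfrak F$ be a family of classes that is closed under taking subsets. The following are equivalent, with constants depending only on $\mathfrak F$.
\begin{enumerate}
\item The classes in $\mathfrak F$ have bounded VC dimension.
\item $R(\C)=O(Q(\C)^2)$ for $\C\in\mathfrak F$.
\item $R(\C)$ is bounded by some function of $Q(\C)$ for $\C\in\mathfrak F$.
\item $Q(\C)=\Omega(\log|\C|)$ for $\C\in\mathfrak F$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:geom}
Suppose a point is hidden in an arbitrary finite set $X\subseteq\mathbb R^k$, and a query asks whether a chosen polynomial of degree at most $D$ is positive there. Finding the point requires $\Omega(\log|X|/(k\log(2D)))$ quantum queries.
\end{corollary}

\subsection{Further discussion}

Bun and Voronova, and earlier Hoza~\cite{Hoz17} for quantum queries, obtain lower bounds from an efficient protocol for evaluating a query on an oracle. Bounded VC dimension does not provide such a protocol, since it is compatible with linear communication complexity~\cite{She10}. Conversely, our theorems do not recover the hidden string bound of~\cite{BV23}, because that class has nearly linear VC dimension.

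Several of our tools are borrowed. The sampling step is the prediction theorem of Haussler, Littlestone and Warmuth~\cite{HLW94}. Our progress measure is an adversary matrix in the sense of Ambainis~\cite{Amb02}. For binary search it resembles the inverse-distance weights of H\o yer, Neerbek and Shi~\cite{HNS02}. We analyze it using Whitney decompositions and Carleson embeddings, which are standard in harmonic analysis. Theorem~\ref{thm:polysim} relies on a result of Anshu, Ben-David and Kundu~\cite{ABK21}. Claim~\ref{clm:tree} is related to the low-crossing spanning paths of Chazelle and Welzl~\cite{CW89}, but passes to a subclass to get far fewer crossings.

We do not know whether Theorem~\ref{thm:plb} can be improved to $\Omega(n/v)$ for all classes, or whether approximate degree can replace the adversary bound in Theorem~\ref{thm:adv}.

\section{Technical ideas}\label{sec:ideas}

This section is informal, and the proofs do not depend on it.

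\subsection{Simulating quantum queries}

\paragraph{First attempt.} One might learn the oracle once, so that each coordinate is predicted with error about $1/T^2$, and run the quantum algorithm on the prediction. This costs $O(vT^2)$ queries, but it fails even for binary search, whose later queries land on the few coordinates that are still uncertain.

\paragraph{Second attempt.} Before each quantum query, learn the oracle to error about $1/T^2$ under that query's distribution. The hybrid argument of~\cite{BBBV97} shows that this works, but it costs $O(vT^3)$.

\paragraph{Third attempt.} The second attempt prevents the quantum algorithm from ever getting ahead of the learner. It is enough to prevent it from getting far ahead. We arrange that any $g$ consecutive rounds reduce the error to somewhat below $1/g^2$. A quantum query can then jump ahead by $g$ rounds only with amplitude somewhat below $1/g$. Summing over powers of two $g$, the average progress per query is constant. There are about $T/g$ rounds at scale $g$, each costing about $vg^2$, so the total is dominated by the largest scale and is $O(vT^2)$.

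Although a round at scale $g$ makes many queries, its answers carry only $O(v\log (2g))$ bits, by the Sauer--Shelah lemma. The whole transcript therefore carries $O(vT)$ bits, which gives Theorem~\ref{thm:qlb}.

\subsection{Polynomials}

A bounded polynomial has no sequence of states to follow. For Theorem~\ref{thm:polysim}, we use the fact that it assigns to each input a set of query weights of total mass $O(d^2)$. We show that each round which leaves the function undetermined uses up some of this mass.

For Theorem~\ref{thm:plb}, we make the errors decay exponentially, and continue each transcript in two independent ways after every round. This produces a binary tree whose leaves are members of $\C$. The edges on which a given query changes its predicted value behave like a subcritical branching process, so there are few of them. A low-degree polynomial in such queries cannot distinguish all pairs of sibling leaves.

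\section{Quantum queries}\label{sec:quantum}

\subsection{Preliminaries}

A quantum query acts as $|i,b,w\rangle\mapsto(-1)^{bx_i}|i,b,w\rangle$. We assume that algorithms measure only at the end, and write $\psi_x$ for the final state on input $x$. We use two facts about VC dimension.

\begin{itemize}
\item (Sauer--Shelah~\cite{Sau72}.) On any set of at most $m$ coordinates, where $m\ge v$, the members of $\C$ take at most $\sum_{j\le v}\binom mj\le(em/v)^v$ patterns.
\item (Haussler--Littlestone--Warmuth~\cite{HLW94}.) There is a randomized prediction rule with the following property. For every distribution $\nu$ on $[N]$ and every $x\in\C$, if $i_1,\dots,i_m,i$ are drawn independently from $\nu$, then given these indices and $x_{i_1},\dots,x_{i_m}$, the rule mispredicts $x_i$ with probability at most $v/(m+1)$.
\end{itemize}

The \emph{uncertainty} of a bit, given some information, is the smaller of its two conditional probabilities. This is the least error with which it can be predicted.

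\begin{claim}\label{clm:sample}
Let $x$ be drawn from any distribution on $\C$, and let $0<\eps\le1$. There is a random set $S\subseteq[N]$, independent of $x$ and of size at most $2v/\eps$, such that for every $i\in[N]$ the expected uncertainty of $x_i$ given $(S,x_S)$ is at most $\eps$.
\end{claim}
\begin{proof}
Let $m=\lceil v/\eps\rceil\le 2v/\eps$. Consider the finite zero-sum game in which one player picks a set $S$ of size at most $m$, the other picks $i$, and the first pays the expected uncertainty of $x_i$ given $x_S$. Against any distribution $\nu$ on $i$, the first player can take $m$ independent samples from $\nu$ and pay at most $v/(m+1)\le\eps$. The minimax theorem gives the claim.
\end{proof}

\subsection{The ruler strategy}

Fix a number of rounds $L\ge1$. The letter $g$ always denotes a power of two that is at most $L$. Let $g(t)$ be the largest power of two dividing $t$. At most $L/g$ rounds $t\in[L]$ have $g(t)=g$.

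\begin{definition}
A \emph{schedule} is a sequence of numbers $\eps_g\in(0,1]$ that is nonincreasing in $g$. Given a schedule and a prior $\mu$ on $\C$, the \emph{ruler strategy} acts on $x\sim\mu$ as follows. In round $t=1,\dots,L$, it applies Claim~\ref{clm:sample} to the current posterior of $x$ with $\eps=\eps_{g(t)}$, draws the resulting set $S_t$, and queries $x_{S_t}$.
\end{definition}

We work on the finite probability space of outcomes $(x,S_1,\dots,S_L)$. Let $\F_t$ be generated by the sets and answers of the first $t$ rounds, with $\F_0$ trivial. Let $P_t=\E[\,\cdot\mid\F_t]$, an orthogonal projection on $L^2$. Let $y^{(t)}$ be a \emph{posterior sample}: given $\F_t$, it is an independent copy of $x$. For a coordinate $i$, which we suppress from the notation, let $u_t$ be the uncertainty of $x_i$ given $\F_t$.

\begin{claim}\label{clm:ruler}
The ruler strategy has the following properties.
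\begin{enumerate}
\item[(a)] For every $i$, if $0\le s<t\le L$ and $t-s\ge g$, then $\E[u_t\mid\F_s]\le\eps_g$.
\item[(b)] It makes at most $\sum_g 2vL/(g\eps_g)$ queries.
\item[(c)] If $\mu$ is uniform, any guess based on the transcript and fresh randomness equals $x$ with probability at most $\Lambda/|\C|$, where $\Lambda=\prod_{t=1}^L(2e/\eps_{g(t)})^v$.
\item[(d)] Let $\lambda$ be a real function on $\C\times\C$. Suppose that for every prior there is an $s\le L$ with $\E\,\lambda(x,y^{(s)})\le\delta$. Then there is a randomized $L$-round algorithm, querying at most $2v/\eps_{g(t)}$ coordinates in round $t$, whose output $y\in\C$ satisfies $\E\,\lambda(x,y)\le\delta$ for every fixed $x\in\C$.
\end{enumerate}
\end{claim}
\begin{proof}
(a) The interval $(s,t]$ contains a multiple $t'$ of $g$, and $\E[u_{t'}\mid\F_{t'-1}]\le\eps_{g(t')}\le\eps_g$. The sequence $(u_t)$ is a supermartingale, because it is a concave function of the martingale $P_tx_i$. The bound follows.

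(b) Sum the sizes of the sets $S_t$.

(c) Fix all random choices in advance. By Sauer--Shelah, the resulting decision tree has at most $\Lambda$ leaves reachable from $\C$, and each leaf guesses one member of $\C$.

(d) There are finitely many deterministic algorithms of the stated form. For each prior, the ruler strategy followed by a posterior sample is a mixture of them. Apply the minimax theorem.
\end{proof}

\subsection{The progress made by one query}

Let $X_i$ denote multiplication by $x_i$ on $L^2$, and define
\[
H=\sum_{s=0}^L(I-P_s),\qquad \kappa=2+16\sum_g g\sqrt{\eps_g}.
\]

\begin{claim}\label{clm:comm}
For every $i$, the commutator $[H,X_i]$ has norm at most $\kappa$.
\end{claim}
\begin{proof}
Write $X=X_i$. If $\phi$ is $\F_s$-measurable and $t>s$, then $(I-P_t)X\phi=\phi\cdot(x_i-P_tx_i)$. The conditional variance of $x_i$ given $\F_t$ is at most $u_t$. So Claim~\ref{clm:ruler}(a) gives
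\begin{equation}\label{eq:off}
\|(I-P_t)XP_s\|\le\sqrt{\eps_g}\qquad\text{whenever } t-s\ge g.
\end{equation}

Let $D_0=P_0$, let $D_t=P_t-P_{t-1}$ for $1\le t\le L$, and let $D_{L+1}=I-P_L$. These are mutually orthogonal projections that sum to $I$, and $H=\sum_t tD_t$. We divide the terms of $X=\sum_{t,t'}D_tXD_{t'}$ into scales.

Call $(t,t')$ \emph{$g$-near} if $|\lfloor t/g\rfloor-\lfloor t'/g\rfloor|\le1$. A $g$-near pair is also $2g$-near. Thus every pair either satisfies $|t-t'|\le1$, or is $2g$-near but not $g$-near for exactly one $g$. In the second case we say that it has scale $g$.

The pairs with $|t-t'|\le1$ contribute $\sum_tD_{t+1}XD_t$ minus its adjoint to the commutator. This has norm at most $2$.

Now fix $g$, and let $\Pi_k$ be the sum of the $D_t$ with $\lfloor t/g\rfloor=k$. The pairs of scale $g$ form a union of blocks $B=\Pi_kX\Pi_{k'}$ with $|k-k'|\in\{2,3\}$. For $k>k'$, apply \eqref{eq:off} with $s=(k'+1)g-1$ and $t=kg-1$ to get $\|B\|\le\sqrt{\eps_g}$. Taking adjoints gives the same bound for $k<k'$. The eigenvalues of $H$ on the ranges of $\Pi_k$ and $\Pi_{k'}$ are all within $2g$ of some number $a$. Hence
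\[
\|[H,B]\|=\|(H-a)B-B(H-a)\|\le4g\sqrt{\eps_g}.
\]
For a fixed value of $k-k'$, these commutators have orthogonal domains and orthogonal ranges, so the norm of their sum is the largest of their norms. There are four values of $k-k'$, so scale $g$ contributes at most $16g\sqrt{\eps_g}$.
\end{proof}

\begin{claim}\label{clm:state}
Every $T$-query quantum algorithm satisfies $\E\,\|\psi_x-\psi_{y^{(L)}}\|^2\le4\kappa T/L$.
\end{claim}
\begin{proof}
Regard the algorithm's state, as a function of the random outcome, as a unit vector $\Psi$ in the tensor product of $L^2$ with the algorithm's state space. Initially this function is constant, so $\langle\Psi,H\Psi\rangle=0$. Input-independent unitaries commute with $H$. A query acts as the unitary $O=\bigoplus_{i,b,w}(I-2bX_i)$, so it changes $\langle\Psi,H\Psi\rangle$ by at most
\[
\|O^*HO-H\|=\|[H,O]\|\le2\kappa.
\]
At the end, $\langle\Psi,H\Psi\rangle\le2\kappa T$. Since $H\succeq L(I-P_L)$, we get $\|(I-P_L)\Psi\|^2\le2\kappa T/L$. The expected squared distance between two conditionally independent copies is twice this conditional variance.
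\end{proof}

The output distributions on inputs $x$ and $y$ are within total variation distance $\|\psi_x-\psi_y\|$. Thus running the quantum algorithm on a posterior sample simulates it. Note that the ruler strategy does not depend on which quantum algorithm is being simulated.

\subsection{Simulation and lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Assume $T\ge1$. Take $L=\lceil412T/\delta^2\rceil$ and $\eps_g=g^{-3/2}L^{-1/2}$. Then
\[
\kappa=2+16\sum_g(g/L)^{1/4}\le2+\frac{16}{1-2^{-1/4}}\le103.
\]
By Claim~\ref{clm:state} and Cauchy--Schwarz, $\E\,\|\psi_x-\psi_{y^{(L)}}\|\le\delta$ for every prior. Claim~\ref{clm:ruler}(d) gives a randomized algorithm whose output $y$ satisfies $\E\,\|\psi_x-\psi_y\|\le\delta$ for every $x\in\C$. Its number of queries is at most
\[
\sum_g\frac{2vL}{g\eps_g}=2vL^{3/2}\sum_gg^{1/2}\le7vL^2.
\]
Having obtained $y$, we sample from the quantum algorithm's output distribution on $y$, which needs no further queries. To compute a function, take $\delta=1/12$ and the majority of a constant number of runs.
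\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qlb}]
Let $T=Q(\C)\ge1$. Take the uniform prior, $L=9000T$ and $\eps_g=g^{-3}$. Then $\kappa\le57$, so $\E\,\|\psi_x-\psi_{y^{(L)}}\|\le1/6$ by Claim~\ref{clm:state}. Running the identification algorithm on $y^{(L)}$ therefore outputs $x$ with probability at least $1/2$. Claim~\ref{clm:ruler}(c) gives $|\C|\le2\Lambda$. Since $\sum_{t\le L}\log g(t)\le L$,
\[
\log\Lambda=v\sum_{t=1}^L\big(\log(2e)+3\log g(t)\big)\le6vL.
\]
Hence $\log|\C|=O(vT)$.
\end{proof}

\subsection{The adversary bound is nearly tight}

We use the minimax form of the adversary bound~\cite{SS06}. The quantity $\Adv(f)$ is the least $W$ for which there are weights $w(x,i)\ge0$ with $\sum_iw(x,i)\le W$ for all $x\in\C$, and
\[
\sum_{i:\,x_i\ne y_i}\sqrt{w(x,i)w(y,i)}\ge1\qquad\text{whenever }f(x)\ne f(y).
\]
We also use Kothari's algorithm~\cite{Kot14}, which identifies a member of any set of $M$ strings of length $m$ with bounded error and $O(\sqrt{m\log M})$ quantum queries.

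\begin{proof}[Proof of Theorem~\ref{thm:adv}]
Take $L=\lceil108W\rceil$ and $\eps_g=(g\log(2L))^{-2}$, so that $\kappa\le18$. Fix a prior, and let $\phi_i=\sqrt{w(x,i)}\in L^2$. The constraint on the weights gives
\[
\Pr[f(x)\ne f(y^{(s)})]\le2\sum_i\langle X_i\phi_i,P_s(I-X_i)\phi_i\rangle.
\]
Since $X_i$ is a projection, $X_i\big(\sum_sP_s\big)(I-X_i)=X_i[H,X_i](I-X_i)$. Summing over $s=0,\dots,L$ and using Claim~\ref{clm:comm},
\[
\sum_s\Pr[f(x)\ne f(y^{(s)})]\le2\kappa\sum_i\|X_i\phi_i\|\,\|(I-X_i)\phi_i\|\le\kappa\sum_i\|\phi_i\|^2\le18W.
\]
So some $s$ has error at most $1/6$. Claim~\ref{clm:ruler}(d) gives an $L$-round classical algorithm for $f$ with worst-case error $1/6$.

A round at scale $g$ reads at most $2vg^2\log^2(2L)$ coordinates, which take $2^{O(v\log(2L))}$ patterns on $\C$. Kothari's algorithm, repeated to reach error $1/(6L)$, carries out this round with $O(vg\log^{5/2}(2L))$ quantum queries. There are at most $L/g$ such rounds and at most $\log(2L)$ scales. The total is $O(vL\log^{7/2}(2L))$ queries, with error at most $1/3$.
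\end{proof}

\section{Approximate degree}\label{sec:poly}

\subsection{Preliminaries}

\begin{definition}
For $f:\C\to\zbits$, let $\adeg_\eta(f)$ be the least degree of a polynomial $p:\zbits^N\to[0,1]$ with $|p(x)-f(x)|\le\eta$ for all $x\in\C$. We write $\adeg(f)=\adeg_{1/3}(f)$.
\end{definition}

The definition in~\cite{BV23} allows values in $[-\eta,1+\eta]$. Rescaling converts such a polynomial to our form, and loses at most a factor of two in the advantage $1/2-\eta$.

Anshu, Ben-David and Kundu~\cite{ABK21} proved that the classical adversary bound of every partial Boolean function is $O(\adeg(f)^2)$. Explicitly, there are $W=O(\adeg(f)^2)$ and weights $w(x,i)\ge0$ such that
\begin{equation}\label{eq:cadv}
\sum_iw(x,i)\le W\ \text{ for all }x\in\C,\qquad
\sum_{i:\,x_i\ne y_i}\min\{w(x,i),w(y,i)\}\ge1\ \text{ if }f(x)\ne f(y).
\end{equation}

\subsection{Classical algorithms from polynomials}

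In this subsection the schedule is $\eps_g=1/g$.

\begin{claim}\label{clm:carleson}
For every prior, every coordinate $i$ and every $A\subseteq\C$,
\[
\sum_{s=0}^L\Pr\big[x\in A,\ y^{(s)}\in A,\ x_i\ne y^{(s)}_i\big]\le10(1+\ln L)^2\Pr[x\in A].
\]
\end{claim}
\begin{proof}
Let $a_s=P_s(\one_Ax_i)$, $b_s=P_s(\one_A(1-x_i))$ and $c_s=a_s+b_s=P_s\one_A$. The term indexed by $s$ equals $2\E[a_sb_s]$. Let $c_s^*=\max_{r\le s}c_r$. Define $Z_s=c_s^*$ if $c_s^*>1/L$, and $Z_s=0$ otherwise. Since $\min\{a_s,b_s\}\le u_s$,
\[
a_sb_s\le c_s\min\{c_s,u_s\}\le c_s/L+u_sZ_s.
\]
The terms $c_s/L$ have total expectation at most $2\Pr[x\in A]$.

By Claim~\ref{clm:ruler}(a), $\E[u_t\mid\F_s]\le2/(t-s)$ for $t>s$. Hence $\E[\sum_{t\ge s}u_t\mid\F_s]\le3(1+\ln L)$. The process $Z_s$ is adapted and nondecreasing, so with $Z_{-1}=0$,
\[
\E\sum_su_sZ_s=\sum_s\E\Big[(Z_s-Z_{s-1})\sum_{t\ge s}u_t\Big]\le3(1+\ln L)\,\E Z_L.
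\]
Doob's maximal inequality gives $\Pr[c_L^*>\theta]\le\Pr[x\in A]/\theta$. Therefore
\[
\E Z_L=\frac1L\Pr[c_L^*>1/L]+\int_{1/L}^1\Pr[c_L^*>\theta]\,d\theta\le(1+\ln L)\Pr[x\in A].
\]
Combining these estimates proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polysim}]
Take weights as in \eqref{eq:cadv}, and let $A_{i,\theta}=\{x\in\C:w(x,i)>\theta\}$. For every prior,
\[
\Pr[f(x)\ne f(y^{(s)})]\le\sum_i\int_0^\infty\Pr\big[x\in A_{i,\theta},\ y^{(s)}\in A_{i,\theta},\ x_i\ne y_i^{(s)}\big]\,d\theta.
\]
Summing over $s$ and applying Claim~\ref{clm:carleson},
\[
\sum_{s=0}^L\Pr[f(x)\ne f(y^{(s)})]\le10(1+\ln L)^2\,\E\sum_iw(x,i)\le10(1+\ln L)^2W.
\]
For a suitable $L=O(W\log^2(2W))$, some $s$ has error at most $1/3$. By Claim~\ref{clm:ruler}(b) and (d),
\[
R(f)\le2vL\log(2L)=O(vd^2\log^3(2d)).
\]

This argument did not use that $f$ is Boolean. For identification, choose weights $w_f$ for every Boolean function $f$ on $\C$, and let $w=2\E_fw_f$ for uniformly random $f$. Distinct $x,y$ have $f(x)\ne f(y)$ with probability $1/2$, and the minimum is concave. So $w$ satisfies \eqref{eq:cadv} for the identity function, with $W=O(\adeg(\C)^2)$.
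\end{proof}

\subsection{A tree on which every query is simple}

We identify the leaves of the complete binary tree of depth $h$ with $\zbits^h$. We write $a\preceq\ell$ if the node $a$ is on the path from the root to the leaf $\ell$, including both ends.

\begin{claim}\label{clm:tree}
Let $n=\log|\C|$, and suppose $L=\lfloor n/(30v\log(2n))\rfloor\ge1$. Put $h=L+1$. There are distinct strings $x^\ell\in\C$, one for each leaf $\ell\in\zbits^h$, and vectors $\Delta(a)\in\mathbb R^N$, one for each node $a$, such that for every $i$,
\[
(-1)^{x_i^\ell}=\sum_{a\preceq\ell}\Delta_i(a)\quad\text{for all }\ell,\qquad\text{and}\qquad\sum_a|\Delta_i(a)|\le K,
\]
where $K=O(2^vn)$.
\end{claim}
\begin{proof}
Use the ruler strategy with the uniform prior and $\eps_g=64^{-g}$. Claim~\ref{clm:ruler}(a) gives
\begin{equation}\label{eq:exp}
\E[u_{t+j}\mid\F_t]\le8^{-j}\qquad(1\le j\le L-t).
\end{equation}

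\textbf{Constructing the tree.} Label the root with the empty transcript. Each child of a node at depth $t<L$ independently extends its parent's transcript by one round, according to the conditional law of that round. Each child of a node at depth $L$ independently draws a posterior sample from $\C$. These samples are the $x^\ell$.

Two different leaves are independent posterior samples given their last common ancestor. By Claim~\ref{clm:ruler}(c), they coincide with probability at most $\Lambda/|\C|$. Since $\sum_{t\le L}g(t)\le L\log(2L)$, we have $\log\Lambda\le9vL\log(2L)\le0.3n$. There are at most $2^{2L+1}$ pairs of leaves, and $2L+3\le n/6$. So all leaves are distinct with probability at least $3/4$.

\textbf{Counting changes of prediction.} Fix $i$. At a node $a$, let $m(a)$ be the most likely value of $x_i$, with ties broken toward $0$, and let $u(a)$ be its uncertainty. At a leaf, $m(\ell)=x_i^\ell$ and $u(\ell)=0$. For a child $b$ of $a$, let $\sigma(b)$ indicate that $m(b)\ne m(a)$. When this happens, the posterior at $b$ gives probability at least $1/2$ to $x_i\ne m(a)$. Therefore $\E[\sigma(b)\mid a]\le2u(a)$.

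Define $V=0$ at leaves, and $V(a)=u(a)+4\E[V(b)\mid a]$ at other nodes. By \eqref{eq:exp},
\[
V(a)\le\tfrac12+\sum_{j\ge1}4^j8^{-j}=\tfrac32.
\]
Let $Z(a)$ be the sum of $\sigma$ over the proper descendants of $a$. We show by induction from the leaves that $\E[e^{Z(a)/16}\mid a]\le e^{V(a)/2}$. The two subtrees below $a$ are conditionally independent and identically distributed, and $e^y\le1+2y$ for $0\le y\le1$. Hence
\begin{align*}
\E[e^{Z(a)/16}\mid a]
&\le\Big(\E\big[e^{\sigma(b)/16+V(b)/2}\mid a\big]\Big)^2\\
&\le\Big(1+\tfrac14u(a)+\E[V(b)\mid a]\Big)^2\le e^{V(a)/2}.
\end{align*}
In particular, $\Pr[Z(\mathrm{root})>z]\le e^{3/4-z/16}$.

\textbf{Handling all queries at once.} View the coordinates as subsets of $\C$, and let $N'$ be the number of distinct such subsets. This dual set system has VC dimension less than $2^{v+1}$~\cite{Ass83}. By Sauer--Shelah, $\ln N'\le2^{v+1}(n+1)$. Take $z=16\ln N'+40$. By a union bound, with probability at least $3/4$ every coordinate has $Z(\mathrm{root})\le z$.

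Fix a tree for which this holds and the leaves are distinct. Set $\Delta_i(\mathrm{root})=(-1)^{m(\mathrm{root})}$, and set $\Delta_i(b)=(-1)^{m(b)}-(-1)^{m(a)}$ for each child $b$ of $a$. The sums along paths telescope, and we may take $K=1+2z$.
\end{proof}

\subsection{Lower bound for the decision problem}

\begin{proof}[Proof of Theorem~\ref{thm:plb}]
If $n<30v\log(2n)$, the displayed bound is negative and there is nothing to prove. Otherwise, take the tree from Claim~\ref{clm:tree}. Let $f(x^\ell)$ be the parity of $\ell$, and define $f$ arbitrarily on the rest of $\C$. Write $\chi(\ell)=2f(x^\ell)-1$ and $z^\ell_i=(-1)^{x_i^\ell}$.

A degree-$d$ approximation to $f$ with error $1/2-\gamma$ gives a multilinear polynomial $q$ of degree $d$ with $|q|\le1$ on $[-1,1]^N$ and $\chi(\ell)q(z^\ell)\ge2\gamma$ for all $\ell$. Let $q_k$ be its homogeneous part of degree $k$. A univariate polynomial of degree $d$ that is bounded by $1$ on $[-1,1]$ has coefficients at most $(1+\sqrt2)^d$ in absolute value. Applying this to $\tau\mapsto q(\tau z)$ shows that $|q_k|\le3^d$ on $[-1,1]^N$.

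Let $B_k$ be the symmetric $k$-linear form with $B_k(z,\dots,z)=q_k(z)$. By the polarization formula, with independent random signs $s_j$,
\[
B_k(z_1,\dots,z_k)=\frac1{k!}\,\E\Big[s_1\cdots s_k\,q_k\Big(\sum_js_jz_j\Big)\Big].
\]
So $|B_k|\le(k^k/k!)3^d\le e^k3^d$ when all arguments lie in $[-1,1]^N$.

For each $j\le k$ and each node $a$, draw an independent random sign $\xi_a^j$. Put
\[
Y^j=\sum_a\xi_a^j\Delta(a)\in[-K,K]^N,\qquad\omega^j(\ell)=\sum_{a\preceq\ell}\xi_a^j.
\]
Then $\E[\omega^j(\ell)Y^j]=z^\ell$. By independence and multilinearity,
\[
q_k(z^\ell)=\E\Big[B_k(Y^1,\dots,Y^k)\prod_j\omega^j(\ell)\Big].
\]
Let $c(\ell,\ell')$ be the number of nodes common to the paths to $\ell$ and $\ell'$, so that $\E[\omega^j(\ell)\omega^j(\ell')]=c(\ell,\ell')$. Cauchy--Schwarz gives
\[
\Big|\sum_\ell\chi(\ell)q_k(z^\ell)\Big|\le(eK)^k3^d\Big(\sum_{\ell,\ell'}\chi(\ell)\chi(\ell')\,c(\ell,\ell')^k\Big)^{1/2}.
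\]
Sibling leaves have opposite values of $\chi$. For fixed $\ell$, the terms therefore cancel in pairs, except when $\ell'$ is $\ell$ or its sibling. The last sum thus equals $2^h((h+1)^k-h^k)$, which is at most $2^h(h+1)^k$. Summing over $k=0,\dots,d$,
\[
2\gamma\,2^h\le(d+1)\big(3eK\sqrt{h+1}\big)^d\,2^{h/2}.
\]
Taking logarithms, $d\cdot O(v+\log(2n))\ge h/2-\log(1/\gamma)$. Finally, $h\ge n/(30v\log(2n))$.
\end{proof}

\appendix
\section{Tightness and corollaries}\label{app}

\paragraph{Tightness of Theorem~\ref{thm:qlb}.}
Fix $v,T\ge1$, and hide a sequence $s_1,\dots,s_T\in\zbits^v$. A query consists of an address $(a_1,\dots,a_{j-1})\in(\zbits^v)^{j-1}$ with $j\le T$, and a vector $b\in\zbits^v$. Its answer is $\langle b,s_j\rangle\bmod2$ if the address equals $(s_1,\dots,s_{j-1})$, and $0$ otherwise. This class has $2^{vT}$ members, and $T$ runs of the Bernstein--Vazirani algorithm identify the hidden one.

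Two queries in a shattered set can both have answer $1$, so one address is a prefix of the other. If it were a proper prefix, an answer of $1$ at the longer address would determine the other answer. So all queries in a shattered set have the same address. They take at most $2^v$ patterns, so there are at most $v$ of them. The $v$ unit vectors at the empty address are shattered, so the VC dimension is exactly $v$.

\begin{proof}[Proof of Corollary~\ref{cor:dich}]
Theorems~\ref{thm:sim} and~\ref{thm:qlb} show that (1) implies (2) and (4), and (2) clearly implies (3). Suppose (1) fails. For every $k$, some class in $\mathfrak F$ shatters $2^k$ coordinates. Choose $2^k$ members whose restrictions to these coordinates form the Hadamard code. This subclass is in $\mathfrak F$ and is identified by one quantum query. A randomized algorithm needs $k-O(1)$ queries to identify it, since each query returns one bit. So (3) and (4) both fail.
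\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:geom}]
The polynomials induce finitely many distinct queries on $X$, and these queries separate its points. The resulting class is described by $k$ real parameters and a single polynomial inequality of degree at most $D$ in them. Its VC dimension is therefore $O(k\log(2D))$~\cite{GJ95}. Apply Theorem~\ref{thm:qlb}.
\end{proof}

\end{document}
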